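\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ecut}[1]{E_{cut}(#1)}
\newcommand{\dmax}{d_{\max}}
\DeclareMathOperator{\sdp}{sdp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Approximation Factors that Add Rather than Multiply for\\
Hypergraph Small Set Expansion and Small Set Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypergraph Small Set Expansion asks for the least expanding set that contains at most a $\delta$
fraction of the $n$ vertices of a hypergraph. When the hyperedges have size at most $r$, the known
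approximation factors are essentially the product of $\sqrt{\log n}$ and $\min(r,\delta^{-1})$.
We show that the product can be replaced by the sum. We give a polynomial-time bi-criteria algorithm
with approximation factor
\[
\bigl(\sqrt{\log n}+\min(r,\delta^{-1})\bigr)\cdot\operatorname{polylog}(r/\delta),
\]
and an algorithm with the same guarantee for Small Set Vertex Expansion in graphs of maximum degree $r$.
The first term is the best known factor for expansion in graphs, and the second is a lower bound on
the integrality gap of the semidefinite relaxation. For $r\le\delta^{-O(1)}$ and $\delta\le1/\log n$,
our factor for hypergraphs is $O(\delta^{-1})$, which matches the integrality gap up to a constant.
The improvement applies to hypergraphs whose hyperedges are not too large; for hyperedges of unbounded
size we do not remove the product.
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a hypergraph with $n$ vertices. The \emph{rank} of $H$ is the size of its largest
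hyperedge. We assume that it is at least $2$.

\begin{definition}[Hypergraph Expansion]
A set $S\subset V$ cuts a hyperedge $e$ if $e$ meets both $S$ and $V\setminus S$. Write $\Ecut{S}$ for
the set of these hyperedges. For a non-empty proper subset $S$ of $V$, let
\[
\phi(S)=\frac{|\Ecut{S}|}{\min(|S|,|V\setminus S|)}.
\]
\end{definition}

\begin{problem}[Hypergraph Small Set Expansion, H-SSE]
Given $H$ and $\delta\in[1/n,1/2]$, minimize $\phi(S)$ over non-empty sets $S$ with $|S|\le\delta n$.
The minimum is denoted by $\phi^*_{H,\delta}$.
\end{problem}

In rank $2$ this is the Small Set Expansion problem of Raghavendra and Steurer~\cite{RS}.
Arora, Rao and Vazirani~\cite{ARV} gave an $O(\sqrt{\log n})$ approximation for $\delta=1/2$, and
Bansal et al.~\cite{BFK} gave an $O(\sqrt{\log n\log\delta^{-1}})$ approximation for every $\delta$.
The latter algorithm, like those below, may return a set of size up to $(1+\varepsilon)\delta n$.

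Louis and Makarychev~\cite{LM} introduced H-SSE. They obtained the factor
$\delta^{-1}\sqrt{\log n}$, up to logarithmic terms in $\delta^{-1}$, for hypergraphs of any rank.
They also observed that replacing hyperedges by stars gives the factor
$O(r\sqrt{\log n\log\delta^{-1}})$ in rank $r$. Thus the known factor is essentially
\[
\min(r,\delta^{-1})\times\sqrt{\log n}.
\]
Each of the two terms has an explanation. The term $\sqrt{\log n}$ is already present for graphs,
where a recent preprint shows that the standard relaxation has a nearly matching integrality
gap~\cite{OAI}. The term $\delta^{-1}$ is an integrality gap of the relaxation for H-SSE~\cite{LM}.
These explanations do not say whether the two losses have to be multiplied. Our main result is that,
up to logarithmic terms in $r$ and $\delta^{-1}$, they only have to be added.

\begin{theorem}\label{thm:hsse}
Fix $\varepsilon\in(0,1/2]$. There is a randomized polynomial-time algorithm that, given a hypergraph
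$H$ of rank $r$ and $\delta\in[1/n,1/2]$, finds with high probability a non-empty set $S$ such that
$|S|\le(1+\varepsilon)\delta n$ and
\[
\phi(S)\le O_\varepsilon\Bigl(\log\delta^{-1}\sqrt{\log r\,\log n}\;+\;q_-\frac{\log q_+}{\log q_-}\Bigr)\cdot\phi^*_{H,\delta},
\]
where $q_-=\min(r,\delta^{-1})$ and $q_+=\max(r,\delta^{-1})$.
\end{theorem}

For example, when $r=\delta^{-1}=\sqrt{\log n}$, the factor drops from about $\log n$ to
$O(\sqrt{\log n}\,(\log\log n)^{3/2})$. When $r\le\delta^{-O(1)}$, the factor is
\[
O\bigl(\delta^{-1}+\log^{3/2}\delta^{-1}\cdot\sqrt{\log n}\bigr).
\]
If also $\delta\le1/\log n$, this is $O(\delta^{-1})$, with no dependence on $n$. The relaxation that
we round has integrality gap at least $q_-/2$ whenever $\delta^{-1}$ is an integer
(Theorem~\ref{thm:gap}). So for $\delta^{-1}\le r\le\delta^{-O(1)}$ and $\delta\le1/\log n$,
no rounding of it can do better by more than a constant factor.

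\paragraph{Small Set Vertex Expansion.}
For a graph $G=(V,E)$ and $S\subset V$, let $N(S)$ be the set of vertices outside $S$ that have a
neighbor in $S$, and let $\phi^V(S)=|N(S)|/|S|$.

\begin{problem}[Small Set Vertex Expansion, SSVE]
Given $G$ and $\delta\in[1/n,1/2]$, minimize $\phi^V(S)$ over non-empty sets $S$ with $|S|\le\delta n$.
The minimum is denoted by $\phi^V_{G,\delta}$.
\end{problem}

For graphs of maximum degree $\dmax$, the results above lead to the factor
$\min(\dmax,\delta^{-1})\sqrt{\log n}$, again up to logarithmic terms in $\delta^{-1}$.
Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM} gave an $\tilde O(\sqrt n)$ approximation, which is
better for very small $\delta$ and large degree. The result closest to ours is by Ghoshal and
Louis~\cite{GL}. In time $n^{\mathrm{poly}(1/\delta)}$, they find a set of size $\Theta(\delta n)$ with
vertex expansion
\[
O\Bigl(\sqrt{\phi^V_{G,\delta}\log\dmax\log\delta^{-1}}\Bigr)+\tilde O\bigl(\dmax\log^2\delta^{-1}\bigr)\,\phi^V_{G,\delta}.
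\]
Their bound already keeps the factor $\dmax$ out of the leading term. It is a Cheeger-type bound,
however, and the ratio it gives grows like $(\phi^V_{G,\delta})^{-1/2}$ as the optimum decreases.
We obtain such a separation for the approximation factor itself.

\begin{theorem}\label{thm:ssve}
Fix $\varepsilon\in(0,1/2]$. There is a randomized polynomial-time algorithm that, given a graph $G$ of
maximum degree $\dmax\ge2$ and $\delta\in[1/n,1/2]$, finds with high probability a non-empty set $S$ such
that $|S|\le(1+\varepsilon)\delta n$ and
\[
\phi^V(S)\le O_\varepsilon\Bigl(\log\delta^{-1}\bigl(\sqrt{\log\dmax\,\log n}+\min(\dmax,\delta^{-1})\log\dmax\bigr)\Bigr)\cdot\phi^V_{G,\delta}.
\]
\end{theorem}

\paragraph{What is not proved.}
One would like the bound $\tilde O(\sqrt{\log n}+\delta^{-1})$ for every rank, and we fall short of that.
Because of the terms in $\log r$, our theorems give essentially nothing beyond~\cite{LM} once
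$\log r\ge\sqrt{\log n}$. For constant $r$, the reduction to graphs remains slightly better.
Our lower bound concerns the relaxation only and is not a hardness result. Finally, the running time
of our algorithms contains a factor $(\varepsilon\delta)^{-O(1/\varepsilon)}$.

\paragraph{Techniques.}
We use the relaxation of~\cite{LM} and build a better hypergraph orthogonal separator for it.
The separator colors the vertices with $M\approx\delta^{-1}$ colors and returns one color class.
If a hyperedge $e$ receives more than one color, it is cut with probability equal to its number of
colors divided by $M$. So we need to bound the expected number of colors on $e$ in terms of the
$\ell_2^2$ diameter $\ell$ of $e$.

Two kinds of rounding are available. Suppress for the moment all logarithmic terms in $r$ and $M$.
A rounding in the style of~\cite{ARV} is Lipschitz in the $\ell_2^2$ metric and splits $e$ with
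probability $\ell\sqrt{\log n}$. It gives no control once $\ell$ is much larger than $1/\sqrt{\log n}$,
and such a hyperedge may receive $\min(r,M)$ colors. This is where the product comes from.
A rounding by Gaussian projections gives $e$ only $O(1)$ colors until $\ell$ is nearly a constant.
But it splits $e$ with probability $\sqrt\ell$, which is too large when $\ell$ is small.

We round with a single random function that has both good properties. For a Gaussian vector $g$ and
normalized SDP vectors $x_u$, it is
\[
F_g(v)=\max_u\bigl(\ip{g}{x_u}-\Lambda\|x_u-x_v\|^2\bigr),\qquad\Lambda\approx\sqrt{\log n}.
\]
By the triangle inequality, $F_g$ is $\Lambda$-Lipschitz. The maximizer is close to $v$, so
$F_g(v)-\ip{g}{x_v}$ is sharply concentrated. Its mean may be large and depends on $v$. This does no harm,
because we color $v$ by comparing independent copies of $F_g(v)$, and the mean cancels.

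The ingredients have precedents. The formula for $F_g$ is the classical Lipschitz regularization of a
function on a metric space. Concentration of Gaussian maxima over $\ell_2^2$ balls is central to the
chaining argument of~\cite{ARV} and to its refinements by Lee~\cite{Lee} and by Chang, Naor and
Ren~\cite{CNR}. Orthogonal separators and the normalization of the vectors come from~\cite{CMM}.
Rounding with exponential clocks was used in~\cite{BNS}. The passage from separators to small sets
follows~\cite{BFK,LM}. What we add is a rounding that obeys the Lipschitz bound and the Gaussian bound
at the same time, together with the resulting bound on the number of colors.

\paragraph{Organization.}
Section~\ref{sec:prelim} presents the relaxation and states our theorem on separators.
Section~\ref{sec:hsse} derives Theorem~\ref{thm:hsse} from it, and Section~\ref{sec:sep} constructs the
separators. Section~\ref{sec:ssve} proves Theorem~\ref{thm:ssve}. Section~\ref{sec:gap} gives the
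integrality gap.

\section{Preliminaries}\label{sec:prelim}

\subsection{SDP Relaxation for Hypergraph Small Set Expansion}

The relaxation has a vector $\bar u$ for each vertex $u$. For a set of vertices $e$, let
\[
\Delta(e)=\max_{u,v\in e}\|\bar u-\bar v\|^2 .
\]
For use in Section~\ref{sec:ssve}, we allow only a subset $V_0$ of the vertices, with $|V_0|=n$, to count
towards the size of a set. For H-SSE we take $V_0=V$, which gives the relaxation of~\cite{LM}.
\begin{align}
\text{minimize }\ &\sum_{e\in E}\Delta(e)\notag\\
\text{subject to }\ &\sum_{v\in V_0}\ip{\bar u}{\bar v}\le\delta n\,\|\bar u\|^2&&\text{for all }u\in V_0,\label{eq:spread}\\
&\sum_{u\in V_0}\|\bar u\|^2=1,\label{eq:mass}\\
&\|\bar u-\bar w\|^2\le\|\bar u-\bar v\|^2+\|\bar v-\bar w\|^2&&\text{for all }u,v,w\in V,\label{eq:tri1}\\
&0\le\ip{\bar u}{\bar v}\le\|\bar u\|^2\le1&&\text{for all }u,v\in V.\label{eq:tri2}
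\end{align}
We write $\sdp$ for the optimal value. Suppose that $1\le|T\cap V_0|\le\delta n$. Give the vertices of $T$
a common vector of squared length $1/|T\cap V_0|$, and give the others the zero vector. This solution is
feasible, so
\begin{equation}\label{eq:relax}
\sdp\le|\Ecut{T}|/|T\cap V_0|.
\end{equation}
By~\eqref{eq:tri2}, all $u$ and $v$ satisfy
\begin{equation}\label{eq:norms}
\|\bar u\|^2-\|\bar v\|^2\le\|\bar u\|^2-\ip{\bar u}{\bar v}\le\|\bar u-\bar v\|^2 .
\end{equation}

We need the following normalization, which is also used in~\cite{BFK,LM}.

\begin{fact}[\cite{CMM}]\label{fact:norm}
Given non-zero vectors $\bar u$ that satisfy \eqref{eq:tri1} and \eqref{eq:tri2}, one can find in
polynomial time unit vectors $x_u$ such that
\[
\ip{x_u}{x_v}=\frac{\ip{\bar u}{\bar v}}{\max(\|\bar u\|^2,\|\bar v\|^2)},
\]
and such that $d(u,v)=\|x_u-x_v\|^2$ satisfies the triangle inequality.
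\end{fact}

If $\|\bar u\|\le\|\bar v\|$, then $d(u,v)=2(\|\bar v\|^2-\ip{\bar u}{\bar v})/\|\bar v\|^2$.
By~\eqref{eq:norms},
\begin{equation}\label{eq:dupper}
d(u,v)\le2\|\bar u-\bar v\|^2/\max(\|\bar u\|^2,\|\bar v\|^2).
\end{equation}
If in addition $\|\bar u-\bar v\|^2\ge\beta\|\bar u\|^2$ for some $\beta\in(0,1)$, then
$2\ip{\bar u}{\bar v}\le(2-\beta)\|\bar v\|^2$. Therefore
\begin{equation}\label{eq:dlower}
\|\bar u-\bar v\|^2\ge\beta\min(\|\bar u\|^2,\|\bar v\|^2)\quad\text{implies}\quad d(u,v)\ge\beta .
\end{equation}

\subsection{Hypergraph Orthogonal Separators}

The next definition is that of~\cite{LM}, except that the last property is required only for sets of
size at most $r$.

\begin{definition}\label{def:sep}
Let the vectors $\bar u$ satisfy \eqref{eq:tri1} and \eqref{eq:tri2}. A random set $S\subset V$ is a
\emph{rank $r$ hypergraph $m$-orthogonal separator} with distortion $D$, probability scale $\alpha$ and
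separation threshold $\beta$ if the following hold.
\begin{enumerate}
\item $\Pr(u\in S)=\alpha\|\bar u\|^2$ for every $u$.
\item If $\|\bar u-\bar v\|^2\ge\beta\min(\|\bar u\|^2,\|\bar v\|^2)$, then
$\Pr(u,v\in S)\le\alpha\min(\|\bar u\|^2,\|\bar v\|^2)/m$.
\item If $|e|\le r$, then $\Pr(S\text{ cuts }e)\le\alpha D\,\Delta(e)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sep}
Let at most $n$ vectors satisfying \eqref{eq:tri1} and \eqref{eq:tri2} be given, together with integers
$m,r\ge2$ and a number $\beta\in(0,1)$. In expected time $\mathrm{poly}(n)\,m^{O(1/\beta)}$ one can sample
a rank $r$ hypergraph $m$-orthogonal separator $S$ with threshold $\beta$, scale $\alpha=1/(2m)$ and
distortion
\[
D=O_\beta\Bigl(\log m\sqrt{\log r\,\log(nm)}+\min(r,m)\frac{\log\max(r,m)}{\log\min(r,m)}\Bigr).
\]
Moreover, for some $\theta=\Omega_\beta(1/(\log m\log r))$, the separator has one more property.
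\begin{enumerate}
\item[4.] If $|e|\le r$, $u\in e$ and $\Delta(e)\le\theta\|\bar u\|^2$, then
$\Pr(e\subset S)\ge\alpha\|\bar u\|^2/40$.
\end{enumerate}
\end{theorem}

Property 4 is needed only for vertex expansion.

\subsection{Gaussian Measures on Convex Sets}

Let $K\subset\R^n$ be a closed convex set with non-empty interior. For $z\in\R^n$, let $\mu_z$ be the
Gaussian measure $\mathcal N(z,I)$ conditioned on $K$, and put $\mu=\mu_0$. The density of $\mu_z$ with
respect to $\mu$ is proportional to $e^{\ip{g}{z}}$. These measures are strongly log-concave, so they are
as concentrated as the Gaussian measure.

\begin{fact}[see \cite{Caf,Led}]\label{fact:conc}
If $f$ is $\sigma$-Lipschitz on $K$, then
$\Exp_{\mu_z}\exp(f-\Exp_{\mu_z}f)\le e^{\sigma^2/2}$ for every $z$.
\end{fact}

We apply it through the following lemma. Let $Z(z)=\Exp_{g\sim\mu}e^{\ip{g}{z}}$.

\begin{lemma}\label{lem:moment}
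If $f$ is $\sigma$-Lipschitz on $K$ and $\Exp_{\mu_{z'}}f=0$, then for every $z$,
\[
Z(z)\,e^{-\sigma\|z-z'\|}\le\Exp_{g\sim\mu}e^{\ip{g}{z}+f(g)}\le Z(z)\,e^{\sigma\|z-z'\|+\sigma^2/2}.
\]
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:conc} to small multiples of a $\sigma$-Lipschitz function. This shows that its
variance is at most $\sigma^2$ under each $\mu_z$. Let $z_s=z'+s(z-z')$. The derivative of
$\Exp_{\mu_{z_s}}f$ in $s$ is the covariance of $f$ and $\ip{g}{z-z'}$ under $\mu_{z_s}$. Its absolute
value is therefore at most $\sigma\|z-z'\|$. Hence $|\Exp_{\mu_z}f|\le\sigma\|z-z'\|$.
The middle expression in the lemma equals $Z(z)\,\Exp_{\mu_z}e^f$. Jensen's inequality gives the lower
bound, and Fact~\ref{fact:conc} gives the upper bound.
\end{proof}

\section{Algorithm for Hypergraph Small Set Expansion}\label{sec:hsse}

In this section and in Section~\ref{sec:ssve}, we solve the SDP and apply Theorem~\ref{thm:sep} with
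\[
\beta=\varepsilon/4,\qquad m=\lceil160/(\varepsilon\delta)\rceil .
\]
Since $\delta\ge1/n$, a separator can be sampled in expected polynomial time for fixed $\varepsilon$.
Call a set $S$ \emph{large} if $|S\cap V_0|>(1+\varepsilon)\delta n$. The next two lemmas are standard
steps from~\cite{BFK,LM}, with the constants that we need.

\begin{lemma}\label{lem:size}
For every $u\in V_0$, we have $\Pr(u\in S\text{ and }S\text{ is large})\le\alpha\|\bar u\|^2/80$.
\end{lemma}

\begin{proof}
We may assume that $\bar u\ne0$. Let $A$ be the set of $v\in V_0$ with
$\|\bar u-\bar v\|^2<\beta\min(\|\bar u\|^2,\|\bar v\|^2)$. By~\eqref{eq:norms}, every $v\in A$ has
$\ip{\bar u}{\bar v}\ge(1-\beta)\|\bar u\|^2$. All inner products are non-negative, so \eqref{eq:spread}
gives
\[
|A|\le\delta n/(1-\beta)\le(1+\varepsilon/2)\delta n .
\]
A large set thus contains more than $\varepsilon\delta n/2$ vertices of $V_0\setminus A$. By property 2,
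\[
\Exp\bigl[\mathbf 1_{u\in S}\cdot|S\cap(V_0\setminus A)|\bigr]\le n\alpha\|\bar u\|^2/m .
\]
By Markov's inequality, the probability in the lemma is at most
$2\alpha\|\bar u\|^2/(m\varepsilon\delta)\le\alpha\|\bar u\|^2/80$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $X$ be a random subset of $V_0$ and $B$ a non-negative random variable. Suppose that
$\Exp|X|\ge\alpha c$ and $\Exp B\le\alpha b$, where $c>0$ and $b\ge0$. Then, with probability at least
$\alpha c/(2n)$, the set $X$ is non-empty and $B\le(2b/c)|X|$.
\end{lemma}

\begin{proof}
If $b=0$, then $B=0$ almost surely, and $\Pr(X\ne\varnothing)\ge\alpha c/n$. Otherwise, the variable
$|X|-cB/(2b)$ is at most $n$ and has mean at least $\alpha c/2$. So it is positive with probability at
least $\alpha c/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hsse}]
Take $V_0=V$. By~\eqref{eq:relax}, $\sdp\le\phi^*_{H,\delta}$. Sample a separator $S$. Let $X=\varnothing$
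if $S$ is large, and $X=S$ otherwise. Property 1, Lemma~\ref{lem:size} and \eqref{eq:mass} give
$\Exp|X|\ge\alpha/2$. Property 3 gives $\Exp|\Ecut{X}|\le\alpha D\sdp$. By Lemma~\ref{lem:avg}, with
probability at least $\alpha/(4n)$, the set $X$ is non-empty and $|\Ecut{X}|\le4D\sdp\cdot|X|$.

Since $|X|\le3n/4$, we have $\min(|X|,n-|X|)\ge|X|/3$. Hence $\phi(X)\le12D\,\phi^*_{H,\delta}$.
We draw $\lceil 4n^2/\alpha\rceil$ samples and return the best non-empty $X$. This succeeds with
probability at least $1-e^{-n}$. Finally, $m=\Theta_\varepsilon(\delta^{-1})$ and
$\log(nm)=O_\varepsilon(\log n)$, so $D$ is of the order stated in the theorem.
\end{proof}

\section{Generating Hypergraph Orthogonal Separators}\label{sec:sep}

We first color unit vectors, and then account for the lengths of the SDP vectors. Consider at most $n$
unit vectors $x_u\in\R^n$, where $n\ge2$, such that $d(u,v)=\|x_u-x_v\|^2$ satisfies the triangle
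inequality. Write $\ell(e)=\max_{u,v\in e}d(u,v)$. Given $m$, $r$ and $\beta$, set
\[
M=2m,\qquad Q=\min(r,M),\qquad L=2\ln r,\qquad t=\sqrt{16\beta^{-1}\ln(16M)},
\]
\[
\rho=\frac{\beta}{100\,t^2L},\qquad h=t+3\sqrt{\ln n},\qquad\Lambda=\frac h{\sqrt\rho},\qquad
N=\bigl\lceil128Me^{3t^2}\bigr\rceil .
\]
Then $N=m^{O(1/\beta)}$. Since $L>1$ and $t^2\ge16/\beta$, we also have
\begin{equation}\label{eq:rho}
\sqrt\rho\le\beta/40\qquad\text{and}\qquad t\sqrt{\rho L}\le1/10 .
\end{equation}

\begin{theorem}\label{thm:color}
In expected time $\mathrm{poly}(n)\,m^{O(1/\beta)}$ one can sample a coloring $c$ with $M$ colors. Its
distribution is invariant under permutations of the colors, and it has the following properties.
\begin{enumerate}
\item[(i)] If $d(u,v)\ge\beta$, then $\Pr(c(u)=c(v))\le1/m$.
\item[(ii)] If $1\le|e|\le r$, then $\Exp|c(e)|-1\le D_0\,\ell(e)$, where
$D_0=O(t\Lambda+Q\,t^2L/\ln^2Q)$.
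\item[(iii)] If $1\le|e|\le r$ and $\ell(e)\le1/(100t^2L)$, then $\Pr(|c(e)|=1)\ge1/20$.
\end{enumerate}
\end{theorem}

\subsection{The Coloring Algorithm}

Define the closed convex set
\[
K=\{g\in\R^n:|\ip{g}{x_u-x_v}|\le h\|x_u-x_v\|\text{ for all }u,v\}.
\]
Let $g$ be a standard Gaussian vector, and let $\|z\|\le t$. If $g+z\notin K$, then
$|\ip{g}{x_u-x_v}|>3\sqrt{\ln n}\,\|x_u-x_v\|$ for some pair $u,v$. By the union bound, this has
probability at most $n^2\cdot n^{-9/2}\le1/2$. In particular, $\mu$ can be sampled by rejection.
We have $Z(z)=e^{\|z\|^2/2}\Pr(g+z\in K)/\Pr(g\in K)$, and so
\begin{equation}\label{eq:Z}
Z(z)\le2e^{\|z\|^2/2}\ \text{ for all }z,\qquad Z(z)\ge\tfrac12e^{\|z\|^2/2}\ \text{ for }\|z\|\le t .
\end{equation}
For $g\in K$, let
\[
F_g(v)=\max_u\bigl(\ip{g}{x_u}-\Lambda\,d(u,v)\bigr).
\]
The algorithm makes all of the following random choices independently.
\begin{enumerate}
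\item Sample $g_1,\dots,g_N$ from $\mu$, and sample exponential variables $T_1,\dots,T_N$ of mean $1$.
\item Give each vertex $v$ the \emph{label} $a(v)\in\{1,\dots,N\}$ equal to the index $i$ that minimizes
$T_i\,e^{-tF_{g_i}(v)}$.
\item Give each label a uniformly random color in $\{1,\dots,M\}$. Let $c(v)$ be the color of $a(v)$.
\end{enumerate}
The running time and the invariance under permutations of the colors are clear.

\subsection{Analysis of the Coloring}

The function $F_g(v)$ is Lipschitz in $v$, and it is close to a linear function of $g$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(a)] $|F_g(u)-F_g(v)|\le\Lambda\,d(u,v)$ for all $g\in K$ and all $u,v$.
\item[(b)] For all $v$ and $w$, the function $g\mapsto F_g(v)-\ip{g}{x_w}$ is
$\sqrt{\rho+d(v,w)}$-Lipschitz on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality for $d$. For part (b), let $g\in K$ and $d(u,v)>\rho$. Then
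\[
\ip{g}{x_u-x_v}\le h\sqrt{d(u,v)}=\Lambda\sqrt{\rho\,d(u,v)}<\Lambda\,d(u,v).
\]
So the term of $u$ in the definition of $F_g(v)$ is smaller than the term of $v$. On $K$, the function in
(b) is therefore the maximum of the affine functions $\ip{g}{x_u-x_w}-\Lambda d(u,v)$ over those $u$ with
$d(u,v)\le\rho$. For each such $u$, we have $\|x_u-x_w\|^2=d(u,w)\le\rho+d(v,w)$.
\end{proof}

A \emph{system of weights} is a family $W(v)=\kappa_ve^{tF_g(v)}$, where $g\sim\mu$ and the $\kappa_v$ are
positive constants. Let $W_i(v)$ be its value at $g=g_i$. For any choice of the constants, the label
$a(v)$ minimizes $T_i/W_i(v)$. We may thus choose the constants separately in each part of the analysis,
and the algorithm never has to compute them. When a set $e$ is fixed, we write
$W^+=\max_{v\in e}W(v)$ and $W^-=\min_{v\in e}W(v)$, and we define $W_i^\pm$ in the same way.

\begin{lemma}\label{lem:race}
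Fix a system of weights and condition on $g_1,\dots,g_N$. Then
\[
\Pr(a(u)=a(v))\le\frac{\sum_i\sqrt{W_i(u)W_i(v)}}{\sqrt{\sum_iW_i(u)\cdot\sum_iW_i(v)}},\qquad
\Exp|a(e)|\le\frac{\sum_iW_i^+}{\sum_iW_i^-},\qquad
\Pr(|a(e)|=1)\ge\frac{\sum_iW_i^-}{\sum_iW_i^+}.
\]
\end{lemma}

\begin{proof}
For positive numbers $A_j$, the ratio $T_i/A_i$ is the smallest of the ratios $T_j/A_j$ with probability
$A_i/\sum_jA_j$. The probability that $a(u)=a(v)=i$ is at most the geometric mean of $\Pr(a(u)=i)$ and
$\Pr(a(v)=i)$. This gives the first bound.

If $i\in a(e)$, then $T_i/W_i^+\le T_j/W_j^-$ for all $j\ne i$. This event has probability
\[
\frac{W_i^+}{W_i^++\sum_{j\ne i}W_j^-}\le\frac{W_i^+}{\sum_jW_j^-}.
\]
Summing over $i$ gives the second bound. If $T_i/W_i^-<T_j/W_j^+$ for all $j\ne i$, then $a(e)=\{i\}$.
These events are disjoint, and the $i$th has probability at least $W_i^-/\sum_jW_j^+$. This gives the
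third bound.
\end{proof}

Call a non-negative function $X$ of $g\sim\mu$ \emph{tame} if $\Exp X\ge1/2$ and $\Exp X^2\le2e^{3t^2}$.
For a tame $X$, Chebyshev's inequality gives
\begin{equation}\label{eq:tame}
\Pr\Bigl(\sum_{i=1}^NX(g_i)<\frac N2\,\Exp X\Bigr)\le\frac{4\,\Exp X^2}{N(\Exp X)^2}\le\frac{32e^{3t^2}}N\le\frac1{4M}.
\end{equation}

\begin{proof}[Proof of property (i)]
Choose the constants so that $W(v)=\exp(t\ip{g}{x_v}+f_v(g))$ with $\Exp_\mu f_v=0$. By
Lemma~\ref{lem:F}(b), $f_v$ is $t\sqrt\rho$-Lipschitz on $K$. Lemma~\ref{lem:moment} with $z'=0$, together
with \eqref{eq:rho} and \eqref{eq:Z}, gives
\begin{align*}
\Exp W(v)&\ge\tfrac12\exp\bigl(t^2/2-t^2\sqrt\rho\bigr)\ge\tfrac12,\\
\Exp W(v)^2&\le2\exp\bigl(2t^2+4t^2\sqrt\rho+2t^2\rho\bigr)\le2e^{3t^2}.
\end{align*}
So every $W(v)$ is tame.

Now let $d(u,v)\ge\beta$. The vector $z=t(x_u+x_v)/2$ satisfies $\|z\|^2\le t^2(1-\beta/4)$.
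Lemma~\ref{lem:moment} with $f=(f_u+f_v)/2$ gives
\[
\Exp\sqrt{W(u)W(v)}\le2\exp\bigl(t^2/2-t^2\beta/8+t^2\sqrt\rho+t^2\rho/2\bigr).
\]
By~\eqref{eq:rho}, $2\sqrt\rho+\rho/2\le\beta/16$. Hence
\[
\frac{\Exp\sqrt{W(u)W(v)}}{\sqrt{\Exp W(u)\,\Exp W(v)}}\le4e^{-t^2\beta/16}=\frac1{4M}.
\]
By~\eqref{eq:tame}, except with probability $2/(4M)$, the denominator in the first bound of
Lemma~\ref{lem:race} is at least $\frac N2\sqrt{\Exp W(u)\,\Exp W(v)}$. Therefore
\[
\Pr(a(u)=a(v))\le\frac2{4M}+\frac2{4M}=\frac1M .
\]
Two different labels get the same color with probability $1/M$. So $\Pr(c(u)=c(v))\le2/M=1/m$.
\end{proof}

Fix a set $e$ with $1\le|e|\le r$. Put
\[
\ell=\ell(e),\qquad y=t\sqrt{\ell L},\qquad y_0=\max\bigl(1,\tfrac16\ln Q\bigr).
\]
The next lemma is the Gaussian bound. It involves neither $\Lambda$ nor $n$.

\begin{lemma}\label{lem:gauss}
If $y\le y_0$, there is a system of weights for which $W^-$ is tame and
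$\Exp W^+\le e^{3y+0.3}\,\Exp W^-$.
\end{lemma}

\begin{proof}
Fix $w\in e$ and let $z=tx_w$. For $v\in e$, choose the constants so that
\[
W(v)=\exp\bigl(\ip{g}{z}+Y_v(g)\bigr)\qquad\text{with}\qquad\Exp_{\mu_z}Y_v=0 .
\]
By Lemma~\ref{lem:F}(b), $Y_v$ is $\sigma$-Lipschitz on $K$, where $\sigma=t\sqrt{\rho+\ell}$.
Let $s=\sigma\sqrt L$. By~\eqref{eq:rho}, $s\le y+0.1\le1.1y_0$. Since $y_0\le L$, it follows that
$\sigma^2=s^2/L\le1.1s$. We have
\[
\Exp W^+=Z(z)\,\Exp_{\mu_z}e^{\max_vY_v},\qquad\Exp W^-=Z(z)\,\Exp_{\mu_z}e^{\min_vY_v}.
\]
For every $p\ge1$, Fact~\ref{fact:conc} gives
\[
\Exp_{\mu_z}e^{\max_vY_v}\le\Bigl(\sum_{v\in e}\Exp_{\mu_z}e^{pY_v}\Bigr)^{1/p}\le\exp\Bigl(\frac L{2p}+\frac{p\sigma^2}2\Bigr).
\]
For $p=\max(1,\sqrt L/\sigma)$, the right side is at most $\exp(s+\sigma^2/2)$.
In the same way, for every $p>0$,
\[
\Exp_{\mu_z}\max_v(-Y_v)\le\frac1p\ln\sum_{v\in e}\Exp_{\mu_z}e^{-pY_v}\le\frac L{2p}+\frac{p\sigma^2}2 .
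\]
For $p=\sqrt L/\sigma$, the right side equals $s$. By Jensen's inequality,
$\Exp_{\mu_z}e^{\min_vY_v}\ge e^{-s}$. Therefore
\[
\frac{\Exp W^+}{\Exp W^-}\le e^{2s+\sigma^2/2}\le e^{2.55s}\le e^{3y+0.3}.
\]

It remains to check that $W^-$ is tame. We have $s\le1.1y_0\le t^2/2$, so \eqref{eq:Z} gives
$\Exp W^-\ge\frac12e^{t^2/2-s}\ge\frac12$. The function $2Y_w$ is $2t\sqrt\rho$-Lipschitz on $K$ and has
mean zero under $\mu_z$. Lemma~\ref{lem:moment}, applied at the point $2z$, gives
\[
\Exp(W^-)^2\le\Exp W(w)^2\le2\exp\bigl(2t^2+2t^2\sqrt\rho+2t^2\rho\bigr)\le2e^{3t^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of property (ii)]
We have three bounds on the number of colors. The first is $|c(e)|\le Q$.

For the second, take $\kappa_v=1$ for all $v$. Lemma~\ref{lem:F}(a) gives
$W_i^+\le e^{t\Lambda\ell}W_i^-$. By Lemma~\ref{lem:race},
\begin{equation}\label{eq:lip}
\Exp|c(e)|\le\Exp|a(e)|\le e^{t\Lambda\ell}.
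\end{equation}

For the third, suppose that $y\le y_0$ and take the weights of Lemma~\ref{lem:gauss}. We use
Lemma~\ref{lem:race} when $\sum_iW_i^-\ge\frac N2\Exp W^-$, and we use $|c(e)|\le M$ otherwise.
By~\eqref{eq:tame},
\begin{equation}\label{eq:gau}
\Exp|c(e)|\le\frac{2\,\Exp W^+}{\Exp W^-}+\frac M{4M}\le3e^{3y}.
\end{equation}

Recall that $y^2=t^2L\ell$. The following four cases cover all values of $\ell$.
\begin{itemize}
\item If $t\Lambda\ell\le1$, then \eqref{eq:lip} gives $\Exp|c(e)|-1\le2t\Lambda\,\ell$.
\item If $t\Lambda\ell>1$ and $y\le1$, then \eqref{eq:gau} gives $\Exp|c(e)|\le3e^3\,t\Lambda\,\ell$.
\item If $1<y\le y_0$, then $e^{3y_0}=\sqrt Q$. The function $e^{3y}/y^2$ increases for $y\ge1$, so
\eqref{eq:gau} gives $\Exp|c(e)|\le3\sqrt Q\,y_0^{-2}\,t^2L\,\ell$.
\item If $y>y_0$, then $\Exp|c(e)|\le Q\le Q\,y_0^{-2}\,t^2L\,\ell$.
\end{itemize}
Since $y_0\ge\frac16\ln Q$, property (ii) follows.
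\end{proof}

\begin{proof}[Proof of property (iii)]
Here $y\le0.1$, so the weights of Lemma~\ref{lem:gauss} satisfy $\Exp W^+\le2\,\Exp W^-$.
By~\eqref{eq:tame} and $M\ge4$, we have $\sum_iW_i^-\ge\frac N2\Exp W^-$ with probability at least $15/16$.
By Markov's inequality, $\sum_iW_i^+\le2N\,\Exp W^+$ with probability at least $1/2$. Both hold with
probability at least $7/16$, and then $\sum_iW_i^-/\sum_iW_i^+\ge1/8$. By Lemma~\ref{lem:race},
$\Pr(|c(e)|=1)\ge7/128\ge1/20$.
\end{proof}

This completes the proof of Theorem~\ref{thm:color}.

\subsection{From Colorings to Separators}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Normalize the non-zero vectors by Fact~\ref{fact:norm}, and color them by Theorem~\ref{thm:color}.
Choose $\tau$ uniformly in $(0,1]$, independently of the coloring. Let
\[
S=\{u:\|\bar u\|^2\ge\tau\text{ and }c(u)=1\}.
\]
Vertices with $\bar u=0$ never belong to $S$. Put $\alpha=1/M$.

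\smallskip\noindent\textbf{Properties 1 and 2.}
The color of each vertex is uniform, which gives property 1. For non-zero $\bar u$ and $\bar v$, the
symmetry of the colors gives
\[
\Pr(u,v\in S)=\alpha\min(\|\bar u\|^2,\|\bar v\|^2)\Pr(c(u)=c(v)).
\]
Property 2 now follows from \eqref{eq:dlower} and (i).

\smallskip\noindent\textbf{Property 3.}
Let $|e|\le r$. Let $b_-$ and $b_+$ be the smallest and the largest of the values $\|\bar u\|^2$ for
$u\in e$. By~\eqref{eq:norms}, $b_+-b_-\le\Delta(e)$. If $\tau>b_+$, then $e$ is not cut.
If $b_-<\tau\le b_+$, then $e$ can be cut only when one of its vertices has color $1$. This case
contributes at most
\[
(b_+-b_-)\min(1,r/M)\le\alpha Q\,\Delta(e).
\]
The case $\tau\le b_-$ requires $b_->0$. In this case, $e$ is cut exactly when $1\in c(e)$ and $|c(e)|>1$.
By symmetry and (ii), the contribution is
\[
b_-\cdot\alpha\,\Exp\bigl[|c(e)|\cdot\mathbf 1_{|c(e)|>1}\bigr]\le2\alpha b_-\bigl(\Exp|c(e)|-1\bigr)\le2\alpha b_-D_0\,\ell(e).
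\]
By~\eqref{eq:dupper}, $b_-\ell(e)\le2\Delta(e)$. So property 3 holds with $D=Q+4D_0$. For fixed $\beta$,
we have $t^2=O(\log m)$. Hence
\[
t\Lambda=10\,t^2h\sqrt{L/\beta}=O_\beta\bigl(\log m\sqrt{\log r\,\log(nm)}\bigr),
\qquad
\frac{Q\,t^2L}{\ln^2Q}=O_\beta\Bigl(Q\,\frac{\log\max(r,M)}{\log Q}\Bigr).
\]
The second estimate uses $\log M\cdot\log r=\log Q\cdot\log\max(r,M)$. Since $M=2m$, this is the claimed
distortion.

\smallskip\noindent\textbf{Property 4.}
Let $\theta=1/(400t^2L)$. Suppose that $u\in e$, $\bar u\ne0$ and $\Delta(e)\le\theta\|\bar u\|^2$.
Then $b_-\ge\|\bar u\|^2/2$ and $\ell(e)\le2\Delta(e)/b_-\le4\theta$. By symmetry and (iii),
\[
\Pr(e\subset S)=b_-\cdot\alpha\Pr(|c(e)|=1)\ge\alpha\|\bar u\|^2/40 .\qedhere
\]
\end{proof}

\section{Algorithm for Small Set Vertex Expansion}\label{sec:ssve}

The hyperedges of closed neighborhoods would count the inner boundary of a set as well as $N(S)$, and the
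inner boundary can be $\dmax$ times larger. We therefore use a hypergraph that also has a vertex for each
edge of the graph.

\begin{proof}[Proof of Theorem~\ref{thm:ssve}]
Let $G=(V,E)$. Form a hypergraph on the vertex set $V\cup E$ with one hyperedge
\[
e_w=\{w\}\cup\{f\in E:w\in f\}
\]
for each $w\in V$. It has at most $n^2$ vertices and has rank $r=\dmax+1$. Solve the SDP for it with
$V_0=V$.

Let $S^*$ be an optimal set in $G$. Let $T^*$ consist of $S^*$ and all edges with an endpoint in $S^*$.
Then $T^*$ cuts $e_w$ exactly when $w\in N(S^*)$. By~\eqref{eq:relax}, $\sdp\le\phi^V_{G,\delta}$.
Take $D$ and $\theta$ from Theorem~\ref{thm:sep}, with $m$ and $\beta$ as in Section~\ref{sec:hsse}.
There are two cases.

Suppose first that $\sdp>\theta/2$. A single vertex has vertex expansion at most $\dmax$. Any set of
$\lfloor\delta n\rfloor$ vertices has vertex expansion at most $2/\delta$. We return the better of two such
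sets. Its vertex expansion is at most
\[
\min(\dmax,2/\delta)\le\frac2\theta\min(\dmax,2/\delta)\cdot\sdp
=O_\varepsilon\bigl(\min(\dmax,\delta^{-1})\log\delta^{-1}\log\dmax\bigr)\,\phi^V_{G,\delta}.
\]

Now suppose that $\sdp\le\theta/2$. Sample a separator $T$. If $T$ is large, let $X=\varnothing$.
Otherwise let $X=\{w\in V:e_w\subset T\}$. In both cases $|X|\le(1+\varepsilon)\delta n$.
Let $w\in N(X)$, and let $u\in X$ be a neighbor of $w$. The edge $\{u,w\}$ belongs to $e_u\subset T$ and
also to $e_w$, whereas $e_w\not\subset T$. So $T$ cuts $e_w$. By property 3,
\[
\Exp|N(X)|\le\alpha D\sdp .
\]
Call $w\in V$ \emph{good} if $\Delta(e_w)\le\theta\|\bar w\|^2$. The sum of $\|\bar w\|^2$ over the
vertices that are not good is at most $\sdp/\theta\le1/2$. For a good $w$, property 4 and
Lemma~\ref{lem:size} give
\[
\Pr(w\in X)\ge\alpha\|\bar w\|^2/40-\alpha\|\bar w\|^2/80=\alpha\|\bar w\|^2/80 .
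\]
By~\eqref{eq:mass}, $\Exp|X|\ge\alpha/160$. By Lemma~\ref{lem:avg}, with probability at least
$\alpha/(320n)$, the set $X$ is non-empty and $\phi^V(X)\le320D\sdp$. We draw polynomially many samples
and return the best non-empty $X$. Finally,
\[
D=O_\varepsilon\bigl(\log\delta^{-1}\sqrt{\log\dmax\,\log n}+\min(\dmax,\delta^{-1})\log\delta^{-1}\log\dmax\bigr),
\]
as required.
\end{proof}

\section{SDP Integrality Gap}\label{sec:gap}

The case $r=\delta^{-1}$ of the following theorem is the example of~\cite{LM}. We record it for every rank,
to show that the term $\min(r,\delta^{-1})$ in Theorem~\ref{thm:hsse} is needed by any rounding of the
relaxation.

\begin{theorem}\label{thm:gap}
Let $r\ge2$ and $\delta^{-1}\ge2$ be integers, and let $q=\min(r,\delta^{-1})$. There is a hypergraph of
rank at most $r$ in which every non-empty set $S$ with $|S|<2\delta n$ has $\phi(S)\ge(q/2)\sdp$.
\end{theorem}

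\begin{proof}
Take $n=\delta^{-1}$ vertices, and let every subset of size $q$ be a hyperedge. A non-empty set of size less
than $2\delta n=2$ is a single vertex, and its expansion is $\binom{n-1}{q-1}$. Pairwise orthogonal vectors
of squared length $1/n$ satisfy \eqref{eq:spread}--\eqref{eq:tri2}. Their value is
\[
\binom nq\cdot\frac2n=\frac2q\binom{n-1}{q-1}.\qedhere
\]
\end{proof}

\end{document}
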